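# All scaling limits of open quantum walks with a coin of bounded dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open quantum walk on $\mathbb Z$ can change from diffusive to ballistic motion when its coin operations reach critical values. We determine every process that can arise at such a transition. The coin has dimension at most $N$, and its operations and initial state may depend arbitrarily on the observation time. Under linear centering and any diverging spatial scale, the limits are exactly the open quantum Brownian motions on finite graphs of total dimension at most $N$, read with a clock that may stop at some vertices. No ergodicity, spectral gap or expansion of the coin is assumed. For Machida's two-parameter walk we compute the limit process and the standard deviation throughout the critical window.

**Keywords:** Open quantum walk, Phase transition, Scaling limit

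## 1. Introduction

A quantum walker carries an internal state, the coin, which governs its moves. Under unitary evolution it typically travels a distance of order $t$ in time $t$. In the open quantum walks of Attal, Petruccione, Sabot and Sinayskiy [1], the position is classical, and the typical fluctuation is of order $\sqrt t$.

Walks with a fixed coin are well understood. Central limit theorems were obtained in [2–4]. Carbone, Girotti and Melchor Hernandez [5] then proved that the position is asymptotically a mixture of Gaussians for every finite-dimensional coin. Machida [6] studied a two-parameter family with a qubit coin. He found that the standard deviation is of order $t$ on a curve of parameters and of order $\sqrt t$ elsewhere. His diffusion constant diverges near that curve, so results for a fixed coin do not describe the transition itself. For that purpose the coin must vary with the observation time.

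For classical Markov chains, this question goes back to Dobrushin [7], who treated two states, and Meshalkin [8], who treated finitely many. In the quantum case, Bauer, Bernard and Tilloy [9,10] obtained the open quantum Brownian motion from coins with a prescribed expansion in $t^{-1/2}$, and observed a ballistic–diffusive crossover in it; see also [11]. Holevo [12,13] found the Lévy–Khinchin formula for continuous measurements and proved limit theorems for repeated measurements close to the identity. Metastability theory [14,15] reduces a channel with separated time scales to a smaller algebra. A general sequence of coins, however, need not have an expansion, and it can have many time scales, each with its own speed of propagation.

We classify the limits of all such sequences. Theorem 1 shows that the scaling limits of walks with coin dimension at most $N$ form exactly an explicit class $\mathcal C_N$, with the same $N$. The ingredients of this class are known: the motions of [10], the continuous-time walks on graphs of [16], and the representation of jumps by phases that take no time, as in classical fluid models [17]. What is new, to our knowledge, is that no other limit exists and that no extra dimension is needed. Theorem 2 identifies the limit in the critical window of Machida's walk, and contains his formulas on the critical curve as a special case.

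## 2. Open quantum walks on $\mathbb Z$

We use the Heisenberg picture, and CP means completely positive. A walk with coin dimension $N$ and range $L$ consists of CP maps $T_y$ on the matrix algebra $M_N$, for $y=-L,\dots,L$, with $\sum_yT_y1=1$, and a state $\rho$. The walker starts at $X_0=0$. Its first steps are $y_1,\dots,y_t$ with probability $\rho(T_{y_1}\cdots T_{y_t}1)$. Hence
$$
\mathbb E\,e^{ikX_t}=\rho\big(\hat T(k)^t1\big),\qquad \hat T(k)=\sum_ye^{iky}T_y .
$$
The *two-operator walks*, which include that of [6], have $T_{-1}x=P^*xP$ and $T_1x=Q^*xQ$.

Take any sequence of walks $X^{(n)}$ with coin dimension at most $N$ and range $L$. Given $t_n\to\infty$, $b_n\to\infty$ and a bounded real sequence $\bar v_n$, we study
$$
Z_n(\tau)=\frac{X^{(n)}_{\lfloor\tau t_n\rfloor}-\bar v_n\lfloor\tau t_n\rfloor}{b_n}.\tag{1}
$$

**Instruments.** Let $\mathfrak A=\bigoplus_\beta M_{N_\beta}$ be a finite direct sum. We call the indices $\beta$ *vertices* and $\sum_\beta N_\beta$ the *size* of $\mathfrak A$. The unit of the block $\beta$ is $e_\beta$. A central element $h=\sum_\beta h_\beta e_\beta$ acts on maps by left multiplication.

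An *instrument* on $\mathfrak A$ is a Borel measure $I$ on $[0,\infty)\times\mathbb R$, with values in the CP maps of $\mathfrak A$, whose total mass is a unital map. Its outcome $(a,z)$ is the duration and the displacement of one step. Put
$$
I[f]=\int f\,dI,\qquad \hat I(\lambda,k)=I[e^{-\lambda a+ikz}] .
$$
For any finite CP-valued measure, the Cauchy–Schwarz inequality gives
$$
\|e_\beta I[f]\|\le\big\|e_\beta I[|f|]1\big\|.\tag{2}
$$
Repeat $I$ from a state $\rho$, and let $(A_j,U_j)$ be the sum of the first $j$ outcomes. Define
$$
Y_I(\tau)=U_{\min\{j:\,A_j>\tau\}}\qquad(\tau<A_\infty).
$$
If $a>0$ almost everywhere, then $\|\hat I(1,0)1\|<1$, and so $A_\infty=\infty$ almost surely. The $n$th walk defines an instrument with $a=1/t_n$ and $z=(y-\bar v_n)/b_n$. For this instrument, $Y_I$ differs from $Z_n$ by one step.

**The limit processes.** Choose $H=H^*$ and $C$ in $\mathfrak A$, a CP map $\Gamma$ of $\mathfrak A$, and real central elements $\alpha\ge0$, $\delta\ge0$ and $v$. Set
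$$
\begin{aligned}
\mathcal Lx&=i[H,x]+C^*xC+\Gamma x-\tfrac12\{C^*C+\Gamma1,\,x\},\\
\mathcal G(\lambda,k)x&=\mathcal Lx+ik\big(vx+\delta(C^*x+xC)\big)-\big(\lambda\alpha+\tfrac12k^2\delta^2\big)x .
\end{aligned}\tag{3}
$$
We require that time or position moves at every vertex:
$$
(\alpha_\beta,v_\beta,\delta_\beta)\ne(0,0,0)\quad\text{for every }\beta.\tag{4}
$$

For each state $\rho$, there is a continuous process $(A_u,U_u)_{u\ge0}$ starting at $(0,0)$ whose increments over successive intervals of lengths $u_1,\dots,u_m$ satisfy
$$
\mathbb E\exp\sum_{j=1}^m(-\lambda_j\Delta_jA+ik_j\Delta_jU)=\rho\big(e^{u_1\mathcal G(\lambda_1,k_1)}\cdots e^{u_m\mathcal G(\lambda_m,k_m)}1\big).\tag{5}
$$
We recall a construction, which we shall use again. Let $h=O(n^{-3})$ be positive, invertible and central, and put $v_\pm=\max(\pm v,0)$. For large $n$ define
$$
\begin{aligned}
T_{\pm1}x&=\tfrac h2(n\delta\pm C)^*x(n\delta\pm C)+hnv_\pm x,\qquad T_0x=h\Gamma x+K^*xK,\\
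K&=e^{-ihH}\big(1-h(n^2\delta^2+n|v|+C^*C+\Gamma1)\big)^{1/2}.
\end{aligned}\tag{6}
$$
These maps are CP and their sum is unital. Since $hn^2\to0$, expansion gives
$$
\hat T(k/n)=\mathrm{id}+h\big(\mathcal G(0,k)+o(1)\big).\tag{7}
$$
Take $h=n^{-3}$, and give the duration $h\alpha_\beta$ to a step that starts at $\beta$. The transform of $\lfloor un^3\rfloor$ steps converges to $e^{u\mathcal G(\lambda,k)}$. By Lévy's continuity theorem, this is the transform of an instrument with $a\le u\|\alpha\|$. Thus (5) defines a consistent family of laws, and $A$ is nondecreasing and Lipschitz. Since $\mathcal G$ is quadratic in $k$, an increment of $U$ over an interval of length $u\le1$ has fourth moment $O(u^2)$. Kolmogorov's criterion gives continuous paths.

We regard $A$ as a clock and set
$$
Y(\tau)=U_{\inf\{u:\,A_u>\tau\}}\qquad(\tau<A_\infty).\tag{8}
$$
This process is right-continuous. Visits to vertices with $\alpha_\beta=0$ appear in it as jumps.

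**Definition.** $\mathcal C_N$ is the class of processes (8) obtained from (3) and (4) on an algebra of size at most $N$, with $A_\infty=\infty$ almost surely.

## 3. Scaling limits

We first observe the processes at random times. Let $\tau_0=0$, and let the gaps $\tau_j-\tau_{j-1}$ be independent exponential variables with rates $\lambda_j$, independent of everything else. For a process $Y$ with lifetime $\zeta\le\infty$, put
$$
F^Y_m(\lambda_1,k_1;\dots;\lambda_m,k_m)=\mathbb E\Big[\exp\Big(i\sum_{j=1}^mk_j\big(Y(\tau_j)-Y(\tau_{j-1})\big)\Big);\ \tau_m<\zeta\Big],
$$
where $Y(\tau_0)$ is read as $0$. We compare such families by the distance
$$
d(F,F')=\sum_{m\ge1}2^{-m}\int|F_m-F'_m|\,d\mu^{\otimes m},
$$
where $\mu$ is the product of $e^{-\lambda}d\lambda$ and the standard Gaussian law. If two processes with infinite lifetime stay within $\varepsilon$ of each other, their distance is $O(\varepsilon)$.

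Run an instrument $I$ until the end of the step during which an exponential clock of rate $\lambda$ rings. The Fourier transform of the result is
$$
R_I(\lambda,k)=\sum_{j\ge0}\hat I(\lambda,k)^j\big(\hat I(0,k)-\hat I(\lambda,k)\big).
$$
The series converges absolutely by (2), because at $k=0$ the traces of its terms applied to $1$ telescope. It satisfies
$$
\big(\mathrm{id}-\hat I(\lambda,k)\big)R_I(\lambda,k)=\hat I(0,k)-\hat I(\lambda,k).\tag{9}
$$
Define
$$
F^{I,\rho}_m=\rho\big(R_I(\lambda_1,k_1)\cdots R_I(\lambda_m,k_m)1\big),
$$
which is bounded by $1$ in modulus.

**Lemma 1.**

1. If $I$ is supported in $\{a\le\varepsilon\}$, then $d(F^{Y_I},F^{I,\rho})=O(\varepsilon)$.
2. Assume (3) and (4). Suppose that $\rho_n\to\rho$ and that, for all $\lambda\ge0$ and $k\in\mathbb R$,
$$
\hat I_n(\lambda,k)=\mathrm{id}+h_n\big(\mathcal G(\lambda,k)+o(1)\big)\tag{10}
$$
with $h_n$ central and invertible. Then $F^{I_n,\rho_n}\to F^Y$, where $Y$ is given by (8).

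*Proof.* In $F^{I,\rho}$, each clock starts at the end of the step in which the previous one rang. In $F^{Y_I}$, it starts at most $\varepsilon$ earlier. By lack of memory, the two schemes can be coupled so that they agree except with probability at most $\varepsilon\sum_j\lambda_j$. This proves the first part.

For the second part, let $k\to\infty$ in $\mathcal G(k^2,k)$. Divide the block row $\beta$ by $k^2$ if $\alpha_\beta+\delta_\beta>0$, and by $k$ otherwise. The row tends to multiplication by $-(\alpha_\beta+\delta_\beta^2/2)e_\beta$ or by $iv_\beta e_\beta$, respectively. By (4), the limit map is invertible. So $\det\mathcal G$ is a nonzero polynomial, and (9) and (10) give
$$
R_{I_n}(\lambda,k)\longrightarrow\big(-\mathcal G(\lambda,k)\big)^{-1}\lambda\alpha\qquad\text{for almost every }(\lambda,k).\tag{11}
$$
Thus $F^{I_n,\rho_n}$ converges, and its limit depends only on $\mathcal G$ and $\rho$.

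To identify the limit, use the instruments with transforms $e^{\mathcal G/n}$, which also satisfy (10). They describe $(A,U)$ at the times $j/n$. For them $Y_{I_n}(\tau)\to Y(\tau)$ almost surely on $\{\tau<A_\infty\}$, because $U$ is continuous. The first part now shows that the limit is $F^Y$. ∎

The main step is the following compactness statement.

**Proposition 1.** Let $I_n$ be instruments on $\mathfrak A$ carried by $(0,\varepsilon_n]\times[-\varepsilon_n,\varepsilon_n]$, with $\varepsilon_n\to0$, and let $\rho_n$ be states. Along a subsequence, $F^{I_n,\rho_n}\to F^Y$, where $Y$ is a process (8), possibly with finite lifetime, on an algebra whose size is at most that of $\mathfrak A$.

We prove this by induction on the vector space dimension of $\mathfrak A$, passing to subsequences freely. We may assume $\rho_n\to\rho$. Each vertex is given its own time unit,
$$
h_{n,\beta}=\|e_\beta(I_n[1]-\mathrm{id})\|+\|e_\beta I_n[a]\|+\|e_\beta I_n[z]\|+\|e_\beta I_n[z^2]\|>0,\tag{12}
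$$
and we put $h_n=\sum_\beta h_{n,\beta}e_\beta$. The next lemma is a version of the Lévy–Khinchin argument of [12,13]. It does not require $h_n\to0$.

**Lemma 2.** Along a subsequence, (10) holds with $\mathcal G$ of the form (3). If (4) fails at $\beta$, then $\|e_\beta\mathcal L\|=1$.

*Proof.* We may assume that the four maps
$$
h_n^{-1}(I_n[1]-\mathrm{id}),\qquad h_n^{-1}I_n[a],\qquad h_n^{-1}I_n[z],\qquad h_n^{-1}I_n[z^2]
$$
converge, to $\mathcal L,\mathcal A,\mathcal V,\mathcal D$ respectively. On the support of $I_n$,
$$
e^{-\lambda a+ikz}=1-\lambda a+ikz-\tfrac12k^2z^2+O\big(\varepsilon_n(a+z^2)\big).
$$
By (2), we obtain (10) with $\mathcal G=\mathcal L-\lambda\mathcal A+ik\mathcal V-\frac12k^2\mathcal D$. It remains to find the form of these maps.

Fix $\beta$ and write $h=h_{n,\beta}$. For $\beta'\ne\beta$, the CP-valued measure $x\mapsto e_\beta I_n(\cdot)(e_{\beta'}x)$ has mass $O(h)$. It contributes a CP map to $\mathcal L$. It contributes nothing to $\mathcal A,\mathcal V,\mathcal D$, since $a,|z|\le\varepsilon_n$.

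For $\beta'=\beta$, choose a basis $E_0=1,E_1,E_2,\dots$ of $M_{N_\beta}$ and write this part of $I_n$ as
$$
x\mapsto\sum_{p,q}\chi_n(\cdot)_{pq}\,E_p^*xE_q .
$$
Here $\chi_n$ is a measure with values in positive semidefinite matrices. The identity map has only the entry $(0,0)$. Hence $(h^{-1}\chi_n[1]_{pq})_{p,q\ge1}$ converges to a matrix $\Lambda\ge0$. It follows that
$$
h^{-1}\chi_n[f]_{pq}\to0\qquad(p,q\ge1;\ f=a,z,z^2).
$$
For $f=a$ and $f=z^2$, positivity then leaves only the entry $(0,0)$ in the limit. Therefore $e_\beta\mathcal A$ and $e_\beta\mathcal D$ are multiplications by numbers $\alpha_\beta\ge0$ and $\delta_\beta^2\ge0$. For $f=z$ we get, on this block,
$$
\mathcal Vx=v_\beta x+B^*x+xB,\qquad B=\sum_{q\ge1}\eta_qE_q,\qquad \eta_q=\lim h^{-1}\chi_n[z]_{0q}.
$$
Multiply $\chi_n$ on both sides by $\mathrm{diag}(z,1,\dots,1)$, integrate, and divide by $h$. In the limit,
$$
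\begin{bmatrix}\delta_\beta^2&\eta\\ \eta^*&\Lambda\end{bmatrix}\ge0 .
$$
If $\delta_\beta=0$, then $B=0$, and we put $C=0$ on this block. Otherwise we put $C=B/\delta_\beta$ and use $\Lambda\ge\eta^*\eta/\delta_\beta^2$. In both cases, $x\mapsto\sum_{p,q\ge1}\Lambda_{pq}E_p^*xE_q-C^*xC$ is CP.

The remaining terms of $\mathcal L$ have the form $G^*x+xG$. So
$$
\mathcal Lx=C^*xC+\Gamma x+G^*x+xG
$$
with $\Gamma$ CP. The identity $\mathcal L1=0$ determines the self-adjoint part of $G$ and gives (3).

If (4) fails at $\beta$, then $e_\beta\mathcal A=e_\beta\mathcal V=e_\beta\mathcal D=0$, and (12) gives $\|e_\beta\mathcal L\|=1$. ∎

### 3.1. Case: $(\alpha_\beta,v_\beta,\delta_\beta)\ne(0,0,0)$ for every $\beta$

Here Proposition 1 follows from Lemma 1(2). When $\dim\mathfrak A=1$ we have $\mathcal L=0$, so only this case occurs. This starts the induction.

### 3.2. Case: $\alpha_\beta=v_\beta=\delta_\beta=0$ for some $\beta$

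At such a vertex, the coin evolves before any time or distance accumulates. We let this evolution finish, and obtain instruments on a smaller algebra. The reduction is made after $n\to\infty$, when it is exact. This is why no estimate of the slower time scales is needed.

The vertex can be read at every step without changing the walk, since the multiplications by the $e_{\beta'}$ are CP and add up to the identity. A *rule* is an almost surely finite stopping time for the sequence of vertices and outcomes, possibly using independent randomness. Running $I_n$ according to a rule gives a new instrument. When rules are applied in succession, their transforms multiply.

**Step 1: a rule that changes only the coin.** Put $h=h_{n,\beta}$ and fix $\kappa>0$. Consider the following rule $\theta$. If the vertex is not $\beta$, stop. If it is $\beta$, stop with probability $\kappa h/(1+\kappa h)$, and otherwise make one step and begin again. Its instrument $S$ satisfies
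$$
(1-e_\beta)\hat S=(1-e_\beta)\,\mathrm{id},\qquad (1+\kappa h)e_\beta\hat S=\kappa h\,e_\beta\,\mathrm{id}+e_\beta\hat I_n\hat S .
$$
Equivalently,
$$
\big(\kappa-h^{-1}e_\beta(\hat I_n-\mathrm{id})\big)\hat S=\kappa\,\mathrm{id}.
$$
In the present case, $h^{-1}e_\beta(\hat I_n(\lambda,k)-\mathrm{id})\to e_\beta\mathcal L$ for all $(\lambda,k)$. Since $\|\hat S\|\le1$, it follows that $\kappa-e_\beta\mathcal L$ is invertible and
$$
\hat S(\lambda,k)\longrightarrow\kappa(\kappa-e_\beta\mathcal L)^{-1}.
$$
The limit is a unital CP map independent of $(\lambda,k)$. These maps are bounded as $\kappa\downarrow0$, so they converge to a projection $\Pi$ onto $\ker(e_\beta\mathcal L)$. The map $\Pi$ is unital and CP, and $\Pi\ne\mathrm{id}$ by Lemma 2.

Let $\kappa=\kappa_n$ tend to zero slowly enough. Then the instruments of these rules converge weakly to the point mass $\Pi$ at $(0,0)$. In particular, for each $\varepsilon>0$,
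$$
q_n=\sup_{\rho'}\mathbb P_{\rho'}\big(A_\theta+|U_\theta|>\varepsilon/2\big)\to0 .
$$
We also need the path before $\theta$ to be small. Suppose that $A_j+|U_j|$ first exceeds $\varepsilon$ at some $j\le\theta$. What remains of the rule is a new copy of it, started from some state. Ottaviani's argument therefore gives, for every initial state,
$$
(1-q_n)\,\mathbb P\Big(\max_{j\le\theta}(A_j+|U_j|)>\varepsilon\Big)\le q_n .
$$
Cut the rule off when $A_j+|U_j|$ first exceeds $\varepsilon$, and call the resulting instrument $S_n$. We still have $\hat S_n(\lambda,k)\to\Pi$.

**Step 2: a rule that makes progress.** Choose $r$ uniformly in $[\varepsilon,2\varepsilon]$, and stop when $A_j\ge\varepsilon$ or $|U_j|\ge r$. Call this instrument $W_n$. The supports lie in a fixed compact set, so we may assume $W_n\to W$ weakly. We claim that
$$
\|\hat W(\lambda,k)\|<1\quad\text{for some }\lambda>0,\ k\in\mathbb R.\tag{13}
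$$
On $\{a<\varepsilon\}$, the outcome of $W_n$ satisfies $r\le|z|\le r+\varepsilon_n$. So, in every state, the event $\{a<\varepsilon,\ x<|z|<x'\}$ has probability at most $(x'-x+\varepsilon_n)/\varepsilon$. This set is open, and hence the $z$-marginal of $W$ on $\{a<\varepsilon\}$ is absolutely continuous.

As $\lambda\to\infty$, $\hat W(\lambda,k)$ tends to $W[\mathbf 1_{\{a=0\}}e^{ikz}]$. The latter tends to zero as $k\to\infty$, by the Riemann–Lebesgue lemma. This proves (13).

Let $J_n$ be the instrument obtained by applying the first rule and then the second. For large $n$, one use of $J_n$ lasts at most $4\varepsilon$, and during it the walker stays within $4\varepsilon$ of its starting point. Repeating $J_n$ merely groups the steps of $I_n$, so $|Y_{J_n}-Y_{I_n}|\le8\varepsilon$ at all times. Lemma 1(1) gives
$$
d\big(F^{I_n,\rho_n},F^{J_n,\rho_n}\big)=O(\varepsilon),\tag{14}
$$
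with an absolute constant.

Moreover, $\hat J_n=\hat S_n\hat W_n\to\Pi\hat W$. The function $\det(\mathrm{id}-\Pi\hat W(\lambda,k))$ is analytic, and by (13) it is nonzero almost everywhere. Equation (9) now yields
$$
F^{J_n,\rho_n}\to F^{\Pi W,\rho}.\tag{15}
$$

**Step 3: a smaller algebra.** By the Choi–Effros theorem [18], the range of a unital CP projection $\Pi$ is a $C^*$-algebra $\mathfrak B$ under the product $\Pi(xy)$, and it keeps its unit and its matrix order. Thus there are unital CP maps $\iota:\mathfrak B\to\mathfrak A$ and $\pi:\mathfrak A\to\mathfrak B$ with
$$
\pi\iota=\mathrm{id},\qquad\iota\pi=\Pi .
$$
Since $\Pi\neq\mathrm{id}$, we have $\dim\mathfrak B<\dim\mathfrak A$.

The size does not increase. Indeed, let $p_1,\dots,p_s$ be minimal projections of $\mathfrak B$ with sum $1$, so that $s$ is its size. The elements $\iota p_j$ are positive and have sum $1$. Each has norm $1$, because $\pi\iota p_j=p_j$. Taking the trace in $\bigoplus_\beta\mathbb C^{N_\beta}$ gives $s\le\sum_\beta N_\beta$.

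Now $W'=\pi W\iota$ is an instrument on $\mathfrak B$, and $\Pi W\iota=\iota W'$. Hence
$$
F^{\Pi W,\rho}=F^{W',\rho\iota}.
$$
The bound (13) also holds for $W'$, so $\mathrm{id}-\hat W'$ is invertible almost everywhere. By (9), we can add a small positive constant, less than $\varepsilon$, to the duration in $W'$ while changing $F^{W',\rho\iota}$ by at most $\varepsilon$. Call the new instrument $I'_\varepsilon$. It is carried by $(0,5\varepsilon]\times[-4\varepsilon,4\varepsilon]$, and (14) and (15) give
$$
\limsup_{n\to\infty}d\big(F^{I_n,\rho_n},F^{I'_\varepsilon,\rho\iota}\big)=O(\varepsilon).\tag{16}
$$

The algebra $\mathfrak B$ does not depend on $\varepsilon$. By a diagonal argument, one subsequence of $n$ serves for all $\varepsilon=1/l$, $l\in\mathbb N$. Apply the induction hypothesis to the instruments $I'_{1/l}$ on $\mathfrak B$. Along a subsequence of $l$, we get $F^{I'_{1/l},\rho\iota}\to F^Y$, with $Y$ as required. By (16), $F^{I_n,\rho_n}\to F^Y$. Proposition 1 is proved. ∎

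### 3.3. Return to fixed times

The bound on the coin dimension also prevents exceptional behavior at particular times. The argument is in the spirit of Turán's power sum method.

**Lemma 3.** Let $Z_n$ be as in (1). Suppose that $F^{Z_n}\to F^Y$, where $Y$ is right-continuous and has infinite lifetime. Then the finite-dimensional distributions of $Z_n$ on $(0,\infty)$ converge to those of $Y$.

*Proof.* Along a subsequence of any given subsequence, $F_m^{Z_n}\to F_m^Y$ almost everywhere. For fixed rates these are characteristic functions of probability laws, so convergence for almost every $(k_1,\dots,k_m)$ implies convergence for all. They are also equicontinuous in the rates, because exponential densities depend continuously on the rate in $L^1$. Thus $F_m^{Z_n}\to F_m^Y$ everywhere.

Fix $k$ and set
$$
D(j,l)=\mathbb E\,\Big|e^{ik\left(Z_n((j+l)/t_n)-Z_n(j/t_n)\right)}-1\Big|^2 .
$$
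This equals $\rho_n(\hat T_n(0)^jx_l)$ for a matrix $x_l$ that does not depend on $j$. Put $M=N^2$. The eigenvalues of $\hat T_n(0)^s$ lie in the closed unit disc. For $1\le s\le j/M$, the Cayley–Hamilton theorem therefore gives
$$
D(j,l)\le\sum_{q=1}^M\binom Mq D(j-qs,l).
$$
Averaging over $s$, we find
$$
D(j,l)\le\frac{2^M}{\lfloor j/M\rfloor}\sum_{j'<j}D(j',l).
$$
Let $\bar D(l)$ be the average of $D(\lfloor\tau_1t_n\rfloor,l)$, where $\tau_1$ is exponential with rate $1$. If $j/t_n$ stays in a compact subset of $(0,\infty)$, the last bound gives $D(j,l)\lesssim\bar D(l)$. The implied constant depends only on $N$ and that set.

For $0<\eta\le1$ and $0\le l,l'\le\eta t_n$, the triangle inequality yields
$$
D(j,l)\le2D(j,l+l')+2D(j+l,l')\lesssim\bar D(l+l')+\bar D(l').
$$
Average over $l'$ and compare with an exponential variable of mean $\eta$. For large $n$,
$$
\max_{l\le\eta t_n}D(j,l)\lesssim\frac1{\eta t_n}\sum_{l''\le2\eta t_n}\bar D(l'')\lesssim2-2\,\mathrm{Re}\,F_2^{Z_n}(1,0;\eta^{-1},k)+o(1).
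$$
Let $n\to\infty$ and then $\eta\to0$. The right side tends to zero, because $Y$ is right-continuous.

Consequently, the joint characteristic functions of the increments of $Z_n$ are asymptotically equicontinuous in the times, on compact subsets of $(0,\infty)$. Any subsequential limit is continuous in the times. It has the same Laplace transform, in the gaps between the times, as the corresponding function for $Y$. The two functions agree almost everywhere, and by right-continuity they agree everywhere. ∎

We can now combine these results.

**Theorem 1.** Fix $N\ge1$ and $L\ge1$.

1. Let $Z_n$ be given by (1), for any sequence of open quantum walks with coin dimension at most $N$ and range $L$, and any initial states. Suppose that $(Z_n(\tau))_n$ is tight for each $\tau>0$. Then a subsequence converges, in finite-dimensional distributions on $(0,\infty)$, to a process in $\mathcal C_N$.
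2. Every process in $\mathcal C_N$ is such a limit, with $L=1$ and $\bar v_n=0$.
3. Every process in $\mathcal C_N$ is also a limit of two-operator walks whose coin dimension is bounded in terms of $N$.

In particular, the set of scaling limits of walks with coin dimension at most $N$ is exactly $\mathcal C_N$.

*Proof.* (1) We may assume that the coin dimension is constant. Proposition 1 and Lemma 1(1) give a subsequence with $F^{Z_n}\to F^Y$, where $Y$ is a process (8) of size at most $N$. We may also assume that $F_1^{Z_n}\to F_1^Y$ almost everywhere.

By dominated convergence, $Z_n(\tau_1)$ is tight when $\tau_1$ is an independent exponential time. Hence the functions $F_1^{Z_n}(\lambda,\cdot)$ are equicontinuous at $0$. For almost every $\lambda$ this gives
$$
\mathbb P(\tau_1<A_\infty)=F_1^Y(\lambda,0)=1 .
$$
Thus $A_\infty=\infty$ almost surely, and Lemma 3 applies.

(2) Use the walk (6) with $t_n=n^4$, $b_n=n$ and
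$$
h_\beta=\begin{cases}1/(\alpha_\beta n^4)&(\alpha_\beta>0),\\ n^{-3}&(\alpha_\beta=0).\end{cases}
$$
Extend its maps to the full matrix algebra on $\bigoplus_\beta\mathbb C^{N_\beta}$ by first applying $x\mapsto\sum_\beta e_\beta xe_\beta$. Every step has duration $n^{-4}$, and $n^{-4}h^{-1}\to\alpha$. So (7) implies (10). Lemmas 1 and 3 give the convergence.

(3) The walk in (2) has Kraus operators $K_1,\dots,K_q$, with $q\le3N^2$, attached to steps $y_j\in\{-1,0,1\}$. For a sufficiently large even $\ell=\ell(N)$, choose distinct words $\omega_j\in\{\pm1\}^\ell$ whose letters add up to $2y_j$. Write $\omega_j'$ for $\omega_j$ without its first letter.

Tensor the coin with a register whose orthonormal basis consists of the words of length less than $\ell$. For $s,s'\in\{\pm1\}$, define
$$
B_s(\psi\otimes|\emptyset\rangle)=\sum_{j:\ \omega_j\text{ begins with }s}K_j\psi\otimes|\omega_j'\rangle,\qquad
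B_s(\psi\otimes|s'\omega\rangle)=\mathbf 1_{\{s=s'\}}\,\psi\otimes|\omega\rangle .
$$
Each $B_s$ sends the summands belonging to different register words to orthogonal subspaces. It follows that $B_{-1}^*B_{-1}+B_1^*B_1=1$.

Start with the register in $|\emptyset\rangle$. During $\ell$ steps, the walk follows one of the words $\omega_j$, applies $K_j$, and returns the register to $|\emptyset\rangle$. Its positions at times $\ell t$ therefore have the joint law of $(2X_t)_t$. Replacing $(t_n,b_n)$ by $(\ell t_n,2b_n)$ completes the proof. ∎

Tightness is automatic when $b_n=t_n$. On other scales it follows, for instance, from $\mathbb E Z_n(\tau)^2=O(1)$. For a qubit the classification becomes a short list.

**Corollary.** The scaling limits of walks with a qubit coin are exactly the following processes.

1. The position $U$ in (5), with $\mathfrak A=M_2$.
2. Brownian motion whose drift and variance, which may be zero, are controlled by a two-state Markov chain in continuous time.
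3. A Lévy process with characteristic exponent
$$
ikv_1-\tfrac12k^2\delta_1^2+q_1\big(\psi(k)-1\big),\qquad \psi(k)=\frac{q_2}{q_2-ikv_2+\frac12k^2\delta_2^2},
$$
where $q_1\ge0$ and $q_2>0$. Its independent initial position has characteristic function $r+(1-r)\psi$, for some $r\in[0,1]$.

*Proof.* The algebra is $\mathbb C$, $M_2$ or $\mathbb C\oplus\mathbb C$. By (11), dividing the row $\beta$ of $\mathcal G$ by a positive number does not change $Y$. So we may take each $\alpha_\beta$ to be $0$ or $1$, and at least one of them equals $1$.

A single vertex gives the first type. Two vertices with $\alpha=(1,1)$ give the second. For $\alpha=(1,0)$, let $q_1,q_2$ be the rates of leaving the two vertices. If $q_2>0$, each visit to the second vertex produces a jump with characteristic function $\psi$, which gives the third type. If $q_2=0$, that vertex is almost surely never visited, since $A_\infty=\infty$. ∎

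## 4. Phase transition

We return to the walk of [6]. With $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$, it is given by
$$
P=\begin{bmatrix}0&c_0\\ s_0s_1&-s_0c_1\end{bmatrix},\qquad
Q=\begin{bmatrix}s_0c_1&s_0s_1\\ c_0&0\end{bmatrix},\qquad
\rho=\begin{bmatrix}p&0\\0&1-p\end{bmatrix}.
$$
Put
$$
\Delta=s_0s_1-c_0,\qquad c=s_0c_1,\qquad w=2c_0s_0s_1,\qquad v=|c|\sqrt{1+w}.
$$
Then $c^2+\Delta^2=1-w$ and $-\Delta^2/2\le w\le1$. The critical curve is $\Delta=0$.

For fixed parameters, Machida's theorem reads in this notation as
$$
\begin{aligned}
\sigma(X_t)^2/t&\to w^2+c^2(1+w)^2/\Delta^2&&(\Delta\ne0),\\
\sigma(X_t)^2/t^2&\to v^2-(2p-1)^2c^4&&(\Delta=0,\ c\ne0),\\
\sigma(X_t)^2/t&\to1&&(\Delta=c=0),
\end{aligned}\tag{17}
$$
where $\sigma(X_t)$ is the standard deviation.

We now let $\theta_0,\theta_1,p$ depend on $t$, subject only to $\Delta=O(t^{-1/2})$. Along a subsequence, there are $\gamma\in[0,\infty)$, $\varphi\in[0,\pi/2]$ and $m_0\in[-1,1]$ such that
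$$
\frac{t\Delta^2}{1+w}\to\gamma,\qquad \arctan\big(v\sqrt t\,\big)\to\varphi,\qquad\frac{(2p-1)|c|}{\sqrt{1+w}}\to m_0 .\tag{18}
$$
Let $V$ be the Markov chain on $\{\pm1\}$ that changes sign at rate $\gamma$ and has $\mathbb EV_0=m_0$. Its integral is the telegraph process [19]. Let $B$ be an independent standard Brownian motion.

**Theorem 2.** Under (18), as $t\to\infty$,
$$
\frac{X_{\lfloor\tau t\rfloor}}{\sqrt{t+v^2t^2}}\longrightarrow\cos\varphi\;B_\tau+\sin\varphi\int_0^\tau V_u\,du
$$
in finite-dimensional distributions, together with all moments. In particular,
$$
\frac{\sigma(X_t)^2}{t+v^2t^2}\longrightarrow\cos^2\varphi+\sin^2\varphi\left[\frac{2\gamma-1+e^{-2\gamma}}{2\gamma^2}-m_0^2\Big(\frac{1-e^{-2\gamma}}{2\gamma}\Big)^2\right],\tag{19}
$$
where the bracket is $1-m_0^2$ at $\gamma=0$.

*Proof.* Put
$$
r=\sqrt{1+w},\qquad\Omega=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad E_1=\frac{P+Q}{r},\qquad E_2=E_1\Omega .
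$$
The matrices $E_1,E_2$ are symmetric, anticommute, and have square $1$. Also $Q-P=c+\Delta\Omega$. Hence
$$
\hat T(k)x=\frac{\cos k}2\Big(r^2E_1xE_1+(c-\Delta\Omega)x(c+\Delta\Omega)\Big)+\frac{ir\sin k}2\Big(E_1x(c+\Delta\Omega)+(c-\Delta\Omega)xE_1\Big).
$$
The span of $1,E_1,E_2$ is invariant, and in this basis
$$
\hat T(k)=\begin{bmatrix}\cos k&irc\sin k&-ir\Delta\sin k\\ irc\sin k&(1-\Delta^2)\cos k&-c\Delta\cos k\\ ir\Delta\sin k&c\Delta\cos k&-(w+\Delta^2)\cos k\end{bmatrix}.
$$
If $c<0$, change the signs of both $E_1$ and $E_2$. Then the entries $(1,2)$ and $(2,1)$ equal $iv\sin k$, and $\rho(E_1)\to m_0$.

The lower right $2\times2$ block is $\cos k$ times a matrix with characteristic polynomial $\nu^2-(c^2-\Delta^2)\nu-w$. Its eigenvalues are
$$
\nu_1=1-\frac{2\Delta^2}{1+w}+O(\Delta^4),\qquad\nu_2=-w+O(\Delta^2).
$$
Since $1+w\ge1-o(1)$, it is diagonalized by a similarity of the form $1+O(\Delta)$.

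Let $b=\sqrt{t+v^2t^2}$, and let $k$ range over a compact subset of $\mathbb C$. Both $v\sin(k/b)$ and $\Delta\sin(k/b)$ are $O(1/t)$. After the similarity, $\hat T(k/b)$ therefore becomes $\mathrm{diag}(1,1,-w)+t^{-1}\Xi_t(k)$. Here $\Xi_t(k)$ is bounded, and its upper left block converges to
$$
\mathcal K(k)=\begin{bmatrix}-\frac12k^2\cos^2\varphi&ik\sin\varphi\\ ik\sin\varphi&-\frac12k^2\cos^2\varphi-2\gamma\end{bmatrix}.
$$
The eigenvalues $1$ and $-w$ are uniformly separated. A second similarity, of the form $1+O(1/t)$, thus removes the off-diagonal blocks and changes the diagonal blocks by $O(t^{-2})$. The third eigenvalue has modulus at most $1+O(1/t)$. Both similarities tend to the identity, so in the original basis
$$
\hat T(k/b)^{\lfloor\tau t\rfloor}=\begin{bmatrix}e^{\tau\mathcal K(k)}&0\\0&O(1)\end{bmatrix}+o(1).
$$

Apply a product of such matrices to $1$ and evaluate it in $\rho$. The limit is
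$$
(1,m_0)\,e^{u_1\mathcal K(k_1)}\cdots e^{u_m\mathcal K(k_m)}\,(1,0)^{\mathsf T},
$$
where the $u_j$ are the gaps between the observation times. The matrix $\mathcal K(k)$ is the Feynman–Kac generator of the stated process, written in the basis of functions $1,V$. So this is the joint characteristic function of its increments. The convergence is locally uniform in complex $k_j$, and hence all moments converge. Finally, (19) follows from $\mathbb EV_u=m_0e^{-2\gamma u}$ and $\mathbb EV_uV_{u'}=e^{-2\gamma|u-u'|}$. ∎

For fixed parameters with $\Delta=0$, formula (19) gives the last two lines of (17). As $\gamma\to\infty$, its bracket is asymptotic to $1/\gamma$. This matches the divergent term in the first line of (17), because $v^2t^2\cdot(1+w)/(t\Delta^2)=t\,c^2(1+w)^2/\Delta^2$.

Near the points $\Delta=c=0$, intermediate exponents appear. If $\Delta=O(t^{-1/2})$ and $|c|\asymp t^{-\kappa}$ with $0<\kappa<1/2$, then $\sigma(X_t)\asymp t^{1-\kappa}$.

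## 5. Summary

The scaling limits of open quantum walks on $\mathbb Z$ with coin dimension at most $N$ are exactly the processes in $\mathcal C_N$. This holds however the coin depends on the observation time, and so it covers every transition between diffusive and ballistic motion in this class of walks. For Machida's walk, the transition takes place in the window $\Delta=O(t^{-1/2})$ and has the regimes shown in Table 1.

| $\lim v\sqrt t$ | $\gamma$ | Spatial scale | Limit process |
|---|---|---|---|
| $\infty$ | $0$ | $vt$ | constant velocity, with a random sign |
| $\infty$ | positive | $vt$ | telegraph process |
| finite and positive | any | $\sqrt t$ | Brownian motion plus an independent telegraph process |
| $0$ | any | $\sqrt t$ | Brownian motion |

*Table 1. The critical window of Machida's walk.*

Theorem 1 concerns finite-dimensional distributions and assumes tightness at every positive time. It uses a single centering, so it does not replace the separate centering of each Gaussian component in [5]. It remains to decide whether tightness at one time is enough, to obtain rates of convergence, and to treat $\mathbb Z^d$.
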